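# A short proof of the stable limit theorem for the DAHA of type $(C^\vee,C)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wu showed that the rescaled Cherednik operators $t^{\pm n}Y_i^{(n)}$ of type $(C_n^\vee,C_n)$ converge on almost symmetric Laurent polynomials, giving two representations of a stable limit DAHA. We deduce this from one rational function identity, proved by a short induction. The identity shows that $Y_i^{(n)}$ is exactly $t^{-n}Y_i^++Y_i^0+t^nY_i^-$, with coefficients independent of $n$, so no estimates are needed. We also treat Wu's triangularity and eigenbasis theorems, parts of which need correction.

## 1. The theorem

### Finite rank

Let $K=\mathbb Q(q,t,t_0,t_\infty,a,c)$, $\alpha=c-qt_0/c$, $\beta=a-t_\infty/a$, and $P_n=K[x_1^{\pm1},\dots,x_n^{\pm1}]$. For $0<j<n$, let $s_j$ exchange $x_j$ and $x_{j+1}$. Let $s_0:x_1\mapsto (qx_1)^{-1}$ and $s_n:x_n\mapsto x_n^{-1}$. Noumi's operators are $T_j=1+\theta_j(s_j-1)$, where
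$$
\theta_0=\frac{t_0-\alpha x_1-qx_1^2}{1-qx_1^2},\qquad
\theta_j=\frac{tx_j-x_{j+1}}{x_j-x_{j+1}},\qquad
\theta_n=\frac{t_\infty-\beta x_n^{-1}-x_n^{-2}}{1-x_n^{-2}}.
$$
Put $t_j=t$ for $0<j<n$, put $t_n=t_\infty$, and let
$$S_j=t_jT_j^{-1}=T_j+t_j-1.$$
Let $X_i$ be multiplication by $x_i$. The Cherednik operators, normalised as in [W], are
$$
Y_i^{(n)}=t^{1-n}\,T_{i-1}\cdots T_1\,S_0S_1\cdots S_{n-1}S_nS_{n-1}\cdots S_i. \tag{1}
$$

### The stable limit DAHA

The algebra $\mathscr H$ has generators $T_0$ and $T_i,X_i^{\pm1},Y_i$ for $i\ge1$. Its relations are the following, where $i,j\geq1$.

* **(R1)** $(T_0-1)(T_0+t_0)=0$, $(T_i-1)(T_i+t)=0$, $(T_0T_1)^2=(T_1T_0)^2$, $T_iT_{i+1}T_i=T_{i+1}T_iT_{i+1}$, and non-adjacent $T$'s commute.
* **(R2)** The $X$'s commute, $X_{i+1}=tT_i^{-1}X_iT_i^{-1}$, $T_iX_j=X_jT_i$ for $j\ne i,i+1$, $T_0X_j=X_jT_0$ for $j\geq 2$, and $(X_1T_0-t_0/c)(X_1T_0+c/q)=0$.
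* **(R3)** The $Y$'s commute, $Y_{i+1}=t^{-1}T_iY_iT_i$, and $T_iY_j=Y_jT_i$ for $j\ne i,i+1$.
* **(R4)** $Y_1X_1T_0Y_1=0$.

The definition in [W] prints $t$ for $t^{-1}$ in (R3). This is a misprint, since (1) forces $t^{-1}$.

The only outside result used for the main theorem is the finite rank representation of Noumi and Sahi [N, Sa]. Namely, each relation in (R1)–(R3) holds on $P_n$ once $n$ exceeds its indices, and $Z=X_1T_0Y_1^{(n)}$ satisfies
$$
Z^2=t_0\beta Z+t_0^2t_\infty. \tag{2}
$$

### Almost symmetric functions and limits

The space of almost symmetric Laurent polynomials is
$$\mathcal P=K[x_1^{\pm1},x_2^{\pm1},\dots]\otimes\operatorname{Sym}[X^\pm]=\bigcup_k\mathcal P(k),\qquad \mathcal P(k)=P_k[p_1,p_2,\dots],$$
where the $p_r$ are the power sums of the alphabet $X^\pm$. The truncation $\Pi_n:\mathcal P(n)\to P_n$ is the $P_n$-algebra map $p_r\mapsto\sum_{j\le n}(x_j^r+x_j^{-r})$.

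Put $p_r^{(k)}=p_r-\sum_{j\le k}(x_j^r+x_j^{-r})$, so that $\mathcal P(k)=P_k[p_1^{(k)},p_2^{(k)},\dots]$. For $j<k$, the operator $T_j$ acts on $\mathcal P(k)$ through the coefficients in $P_k$. These actions agree for different $k$ and commute with $\Pi_n$ for $n\ge k$.

On any finite-dimensional subspace of $\mathcal P$, the map $\Pi_n$ is injective for large $n$. Indeed, $\Pi_np_1^{(k)},\dots,\Pi_np_{n-k}^{(k)}$ are algebraically independent over $P_k$, because their top-degree parts are ordinary power sums.

Give $K$ the $t$-adic topology (sign $+$) or the $t^{-1}$-adic topology (sign $-$). Following [IW, W], a sequence $f_n\in P_n$ *converges* to $\sum_j\xi_jg_j$ if, for large $n$,
$$f_n=\sum_j\xi_{j,n}\Pi_ng_j$$
with finitely many fixed $g_j\in\mathcal P$ and scalars $\xi_{j,n}\to\xi_j$. Limits are unique by the injectivity just noted.

For operators, $L_n\to L$ means $L_n\Pi_nf\to Lf$ for all $f\in\mathcal P$. By linearity, $f_n\to f$ then implies $L_nf_n\to Lf$. Hence **limits of operators respect sums and products**.

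Our $\Pi_n$ is the explicit map of [W, §2.2]. It is also described there as compatible with taking constant terms in the last variable. That fails for $p_1^2$, and we do not use it.

### Statement

**Theorem 1.** *There are linear operators $Y_i^+,Y_i^0,Y_i^-$ on $\mathcal P$ such that, for $f\in\mathcal P(k)$ and $n>k\ge i$,*
$$
Y_i^{(n)}\Pi_nf=\Pi_n\big(t^{-n}Y_i^+f+Y_i^0f+t^nY_i^-f\big). \tag{3}
$$
*Consequently $t^nY_i^{(n)}\to Y_i^+$ in the $t$-adic topology, and $t^{-n}Y_i^{(n)}\to Y_i^-$ in the $t^{-1}$-adic topology. For either sign, the operators $T_j,X_i,Y_i^\pm$ define a representation of $\mathscr H$ on $\mathcal P$.*

### Previous work and what is new

The last two sentences of Theorem 1 are Wu's main theorem [W, Theorem 1]. Its type $A$ predecessor is due to Ion and Wu [IW].

Wu's proof is the only one I know. It treats positive and negative exponents separately and splits each case into two plethystic summands. Two of the four pieces lead to sums over $2^{n-k}$ binary strings, whose coefficients must be shown to converge. The two topologies are handled separately.

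The new ingredient here is the closed formula (5). It covers all exponents and both topologies at once, and it gives the stronger statement (3).

The reduction to powers of one variable and the use of generating series are already in [W]. The first identity in (4) is the generating form of [IW, Lemma 6.31]. Treating $t^n$ as a parameter is familiar from Rains's lifted Koornwinder polynomials [R]. Related computations of a Cherednik operator on partially symmetric functions appear in [NS] for type $A$, and in [C] as a Lax matrix for type $(C_n^\vee,C_n)$. No result of these papers is assumed.

Section 2 is the complete proof of Theorem 1. Sections 3 and 4 treat the other two theorems in the introduction of [W].

## 2. Proof of Theorem 1

Apart from the scalar, the part of (1) that depends on $n$ is
$$U_k=S_k\cdots S_{n-1}S_nS_{n-1}\cdots S_k.$$
We compute it on a geometric series. Let $z$ be a new variable, fixed by all $s_j$, and put
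$$
g(x)=\frac{x}{1-zx},\qquad \psi(x)=\frac1{1-zx},\qquad
\phi(x)=\frac{1-tzx}{1-zx},\qquad h(x)=\frac{\phi(x)}{x-z}.
$$
The operator $S_j$ is linear over $s_j$-invariant rational functions. Directly from its definition,
$$S_j1=t_j,\qquad S_jx_j=x_{j+1}\quad(0<j<n),\qquad S_nx_n=x_n^{-1}+\beta.$$

Let $0<j<n$, $x=x_j$ and $y=x_{j+1}$. Then
$$
\begin{aligned}
S_j\,g(x)&=\frac{S_j(x-zxy)}{(1-zx)(1-zy)}=\phi(x)g(y),\\
S_j\big(\phi(x)\psi(y)\big)&=\frac{S_j(1-tzx)}{(1-zx)(1-zy)}=t\,\psi(x),\\
S_j\big(\phi(x)h(y)\big)&=\frac{\phi(x)\phi(y)\,S_j(x-z)}{(x-z)(y-z)}=h(x)\,\phi(y)\phi(y^{-1}).
\end{aligned} \tag{4}
$$
The three values of $S_j$ in the middle column are $y-tzxy$, $t-tzy$ and $y-tz$.

**Lemma 2.** *Put*
$$
A=\frac{\beta+(t-t_\infty)z}{1-tz^2},\qquad B=1+zA,\qquad \Omega_k=\prod_{j=k+1}^n\phi(x_j)\phi(x_j^{-1}).
$$
*Then for $1\le k\le n$,*
$$
U_k\,g(x_k)=t^{n-k}A\,\psi(x_k)+B\,h(x_k)\,\Omega_k. \tag{5}
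$$

*Proof.* We use downward induction on $k$. For $k=n$, write $x=x_n$ and $D=(1-zx)(1-z/x)$. Then $D$ is $s_n$-invariant, and
$$g=\frac{x-z}{D},\qquad \psi=\frac{1-z/x}{D},\qquad h=\frac{x^{-1}-tz}{D}.$$
So $S_ng=(x^{-1}+\beta-t_\infty z)/D$. This equals $A\psi+Bh$, because $B-zA=1$ and $A-tzB=\beta-t_\infty z$.

For $k<n$ we have $U_k=S_kU_{k+1}S_k$, and $U_{k+1}$ commutes with $\phi(x_k)$. The first line of (4) and the induction hypothesis give
$$
U_kg(x_k)=S_k\Big(t^{n-k-1}A\,\phi(x_k)\psi(x_{k+1})+B\,\phi(x_k)h(x_{k+1})\,\Omega_{k+1}\Big).
$$
The other two lines of (4) turn this into (5). ∎

**Proof of (3).** Expand (5) at $z=0$ and at $z=\infty$. Both expansions commute with $U_k$, which does not involve $z$. We have
$$
\begin{array}{lll}
z=0:& g(x)=\displaystyle\sum_{m\ge1}x^mz^{m-1},&
\Omega_k=\Pi_n\exp\displaystyle\sum_{r\ge1}\frac{1-t^r}{r}\,p_r^{(k)}z^r,\\[3mm]
z=\infty:& g(x)=-\displaystyle\sum_{m\le0}x^mz^{m-1},\quad&
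\Omega_k=t^{2(n-k)}\,\Pi_n\exp\displaystyle\sum_{r\ge1}\frac{1-t^{-r}}{r}\,p_r^{(k)}z^{-r}.
\end{array} \tag{6}
$$
The functions $A,B,\psi,h$ do not depend on $n$. Comparing coefficients of $z^{m-1}$ therefore gives, for every $m\in\mathbb Z$,
$$
U_kx_k^m=\Pi_n\big(w_m+t^nw_m'+t^{2n}w_m''\big), \tag{7}
$$
with $w_m,w_m',w_m''\in\mathcal P(k)$ independent of $n$.

Now $\mathcal P(k)=\bigoplus_m\mathcal P(k-1)\,x_k^m$. Elements of $\Pi_n\mathcal P(k-1)$ are fixed by $s_k,\dots,s_n$, so multiplication by them commutes with $U_k$. Hence $U_k\Pi_nf$ has the form (7) for every $f\in\mathcal P(k)$. Finally, for $i\le k$, formula (1) reads
$$
t^nY_i^{(n)}=t\,(T_{i-1}\cdots T_1S_0\cdots S_{k-1})\;U_k\;(S_{k-1}\cdots S_i). \tag{8}
$$
The two bracketed operators preserve $\mathcal P(k)$, commute with $\Pi_n$, and do not depend on $n$. This proves (3).

Both convergence statements follow at once. By uniqueness of limits, $Y_i^\pm f$ does not depend on the choice of $k$. By (3), neither does $Y_i^0f$.

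**The relations.** Limits respect sums and products, so (R1)–(R3) pass to the limit. Multiplying (2) by $t^{\pm2n}$ and taking the limit gives $(X_1T_0Y_1^\pm)^2=0$. Cancelling the invertible operator $X_1T_0$ on the left gives (R4). Theorem 1 is proved. ∎

## 3. Triangularity and eigenfunctions

### Notation

A *label of level $k$* is a pair $\rho=(\lambda,\mu)$, with $\lambda\in\mathbb Z^k$ and $\mu$ a partition. It is *strict* if $k=0$ or $\lambda_k\ne0$. Put $b_\rho=x^\lambda m_\mu^{(k)}$, where $m_\mu^{(k)}$ is the monomial symmetric function evaluated at $p_r\mapsto p_r^{(k)}$. The $b_\rho$ of level $k$ form a basis of $\mathcal P(k)$. Wu's basis $m_{\lambda|\mu}$ of $\mathcal P$ consists of the strict $b_\rho$ of all levels.

Juxtaposition of tuples means concatenation, and tuples are padded with zeros as needed. Let $\nu^+$ be the decreasing rearrangement of the $|\nu_i|$. Order labels of level $k$ by declaring $(\gamma,\eta)\le(\lambda,\mu)$ if either

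* $(\gamma\eta)^+<(\lambda\mu)^+$ in dominance order (the sizes may differ), or
* $(\gamma\eta)^+=(\lambda\mu)^+$ and $\#\{i\le j:\gamma_i\ge r\}\ge\#\{i\le j:\lambda_i\ge r\}$ for all $j\le k$ and $r\in\mathbb Z$.

Each label has finitely many labels below it. For $k=n$ and empty partitions this is the usual Bruhat order on $\mathbb Z^n$ [M, §2.7], written using the tableau criterion [BB, §§2.1, 8.1].

Order the integers by $0\prec1\prec-1\prec2\prec-2\prec\cdots$. For $\nu\in\mathbb Z^n$, define a permutation $u=u_\nu$ of $\{1,\dots,n\}$ and scalars $y_i(\nu)$ by
$$
\begin{array}{lll}
\nu_i>0:& u(i)=\#\{j:\nu_j\succ\nu_i\}+\#\{j\ge i:\nu_j=\nu_i\},\quad& y_i=q^{\nu_i}t^{u(i)-n},\\
\nu_i\le0:& u(i)=\#\{j:\nu_j\succ\nu_i\}+\#\{j\le i:\nu_j=\nu_i\},& y_i=t_0t_\infty q^{\nu_i}t^{n-u(i)}.
\end{array}
$$
For $i\le k$ put $y_i^\pm(\lambda,\mu)=\lim t^{\pm n}y_i(\lambda\mu)$. These are Wu's eigenvalues.

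We use the following standard finite rank facts [M, §§4.6, 5.2, 5.4, 5.5; Sa; St].

**(K1)** $Y_i^{(n)}x^\nu=y_i(\nu)x^\nu+$ lower monomials. The nonsymmetric Koornwinder polynomials $E_\nu=x^\nu+$ lower monomials satisfy $Y_i^{(n)}E_\nu=y_i(\nu)E_\nu$. Also, $Y_i^{(n)}$ commutes with $T_{i+1},\dots,T_n$.

**(K2)** Let $1\le j\le n$ and $\nu_{n+1}=0$. If $\nu_j=\nu_{j+1}$, then $T_jE_\nu=E_\nu$. If $\nu_j>\nu_{j+1}$, then $E_{s_j\nu}=(T_j-1+d_j)E_\nu$, where $y_i=y_i(\nu)$ and
$$
d_j=\frac{y_j-ty_{j+1}}{y_j-y_{j+1}}\quad(j<n),\qquad
d_n=\frac{(y_n+t_\infty)(y_n-t_0t_\infty)}{y_n^2-t_0t_\infty}.
$$

**(K3)** Let $W_k=\langle s_{k+1},\dots,s_n\rangle$, and define $S_w$ and $t_w$ as products along a reduced word. The tail symmetriser
$$e_k=\sum_{w\in W_k}S_w\Big/\sum_{w\in W_k}t_w$$
satisfies $T_je_k=e_kT_j=e_k$ for $j>k$. Its denominator is $\prod_{r=1}^{n-k}[r]_t(1+t_\infty t^{r-1})$, where $[r]_t=(1-t^r)/(1-t)$.

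### Statement

**Theorem 3.** *Fix a sign and a label $\rho=(\lambda,\mu)$ of level $k$. "Lower terms" means a combination of $b_{\rho'}$ of level $k$ with $\rho'<\rho$.*

**(a)** *For $i\le k$, $Y_i^\pm b_\rho=y_i^\pm(\rho)b_\rho+$ lower terms. For $i>k$, $Y_i^+\mathcal P(k)=0$.*

**(b)** *The sequence $e_kE_{\lambda,\pm\mu,0,\dots,0}$ converges to $\kappa^\pm\mathcal E_\rho^\pm$, where $\kappa^\pm\in K$ is nonzero and $\mathcal E_\rho^\pm=b_\rho+$ lower terms. For $i\le k$, $Y_i^\pm\mathcal E_\rho^\pm=y_i^\pm(\rho)\mathcal E^\pm_\rho$. Moreover,*
$$\kappa^+=(1-t)^{\ell(\mu)}\prod_{r\ge1}[\operatorname{mult}_r(\mu)]_t!\,.$$

**(c)** *The $\mathcal E_\rho^\pm$ with $\rho$ strict, of all levels, form a basis of $\mathcal P$. In particular, the strict $\mathcal E_\rho^+$ form a simultaneous eigenbasis for all the $Y_i^+$.*

The $\mathcal E_\rho^+$ are exactly Wu's functions. The $\mathcal E^-_\rho$ are Wu's up to nonzero scalars: we normalise them to be monic, and neither use nor verify the closed formula for $\kappa^-$ in [W].

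### Why the printed statements must be changed

Theorems 2 and 3 of [W] differ from Theorem 3 in two ways, and in both the printed version is false.

*1. The negative operators with $i>k$.* In [W] these are given the eigenvalue $0$, but (1) gives $Y_i^-1=t_0t_\infty t^{-i}$. In fact the $Y_i^-$ have no simultaneous eigenbasis. By (1),
$$
Y_i^-p_1=t_\infty t^{-i}\Big(t_0p_1+(q^{-1}-1)\,T_{i-1}\cdots T_1\big(t_0x_1^{-1}-\alpha-qx_1\big)\Big).
$$
Since $T_{i-1}\cdots T_1x_1=x_i+(1-t)(x_1+\dots+x_{i-1})$, this lies in $\mathcal P(i)\setminus\mathcal P(i-1)$. So the $Y_i^-p_1$ are linearly independent, and $p_1$ is not a finite sum of joint eigenvectors.

*2. Mixed levels.* In [W], lower terms are taken in the basis of strict labels of all levels. Let $U^+$ be the $t$-adic limit of $U_2$ on $\mathcal P(2)$. It is $\mathcal P(1)$-linear. By (5) it kills $1$ and $x_2^{-1}$, and
$$U^+x_2=x_2^{-1},\qquad U^+x_2^2=x_2^{-2}+\beta x_2^{-1}+(1-t)\big(1+x_2^{-1}p_1^{(2)}\big).$$
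Applying $Y_1^+=tS_0S_1U^+S_1$ to $m_{(0,1)|(1)}=x_2p_1^{(2)}$ gives
$$
Y_1^+m_{(0,1)|(1)}\equiv-qt^2x_1\big(x_2+(1-t)p_1^{(2)}\big)\pmod{\operatorname{span}(1,x_1,x_2,p_1^{(2)})}.
$$
But $x_1p_1^{(2)}=m_{(1)|(1)}-m_{(1,1)|\emptyset}-m_{(1,-1)|\emptyset}$. So $m_{(1,-1)|\emptyset}$ occurs, although $(1,-1,0)\not\le(0,1,1)$.

## 4. Proof of Theorem 3

Throughout, $n$ is large. The *level $k$ label of* $\nu\in\mathbb Z^n$ is $((\nu_1,\dots,\nu_k),(\nu_{k+1},\dots,\nu_n)^+)$. The following facts are immediate from the definitions.

* Taking labels preserves order.
* The fibre over $\rho=(\lambda,\mu)$ is a $W_k$-orbit. Its least element is $\lambda\mu$, and its greatest is $\lambda(-\mu)$.
* For $i\le k$, $y_i$ is constant on this fibre. Its value $y_i(\rho)$ is $t^n$ or $t^{-n}$ times a constant independent of $n$.

Also, $\Pi_nb_\rho$ is the sum of the $x^\nu$ over the fibre, plus monomials with smaller $\nu^+$. The latter come from cancellation between $x_j$ and $x_j^{-1}$. By unitriangularity we obtain:

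$(*)$ A $W_k$-invariant polynomial whose monomials have labels $\le\rho$ equals $\Pi_n(\xi b_\rho+\text{lower terms})$, where $\xi$ is its coefficient of $x^{\lambda(-\mu)}$.

### Step 1: proof of (a)

Let $i\le k$. Since $T_jf=f$ is equivalent to $s_jf=f$, (K1) shows that $Y_i^{(n)}\Pi_nb_\rho$ satisfies $(*)$ with $\xi=y_i(\rho)$. Multiply by $t^{\pm n}$ and take the limit.

If $i>k$ and $f\in\mathcal P(k)$, then $U_i\Pi_nf=t_\infty t^{2(n-i)}\Pi_nf$. So (8), at level $i$, gives $Y_i^+f=0$.

### Step 2: the symmetrisers converge in both topologies

Let $k\ge1$ and $m=n-k+1$. The sum of the $S_w$ over minimal coset representatives of $W_{k-1}/W_k$ is
$$C=\sum_{j=k}^n(1+U_j)S_{j-1}\cdots S_k.$$
Thus $e_{k-1}=C/\big([m]_t(1+t_\infty t^{m-1})\big)$ on $W_k$-invariants. Put $\Phi_j=\phi(x_k)\cdots\phi(x_j)$, with $\Phi_{k-1}=1$. By (4) and (5),
$$
Cg(x_k)=\sum_{j=k}^n\Phi_{j-1}\big(g(x_j)+t^{n-j}A\psi(x_j)+Bh(x_j)\Omega_j\big).
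$$
We have $(1-t)zg=\phi-1$, $(1-t)\psi=\phi-t$ and $(1-t)zh(x)=\phi(x)(\phi(x^{-1})-1)$. So all three sums telescope:
$$(1-t)z\,Cg(x_k)=(\Phi_n-1)+zA(\Phi_n-t^m)+B(\Omega_{k-1}-\Phi_n).$$
Since $B=1+zA$, this gives
$$
e_{k-1}g(x_k)=\frac{B\,\Omega_{k-1}-1-t^mzA}{z(1-t^m)(1+t_\infty t^{m-1})}.
$$
Expand by (6). Each coefficient of the numerator is $\Pi_n$ of a fixed polynomial of degree at most $2$ in $t^m$ over $\mathcal P(k-1)$. The denominator is quadratic in $t^m$ with nonzero constant term. Hence every $e_{k-1}x_k^r$ converges in both topologies.

By linearity over $\Pi_n\mathcal P(k-1)$, the operator $e_{k-1}$ converges on $\mathcal P(k)$, with values in $\mathcal P(k-1)$. Since $e_k=e_ke_{k+1}\cdots e_{l-1}$ for $l>k$, each $e_k$ converges on every $\mathcal P(l)$.

### Step 3: every $E_{\lambda,0,\dots,0}$ converges in both topologies

By (2), $(Y_1^{(n)})^{-1}=(Z-t_0\beta)X_1T_0/(t_0^2t_\infty)$. So by Theorem 1 and (R3), the operators $t^{\pm n}(Y_i^{(n)})^{-1}$ also converge.

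Pad $\lambda$ so that $\lambda\in\mathbb Z^l$ and $\lambda_l=0$. Work at level $l$, and put $\rho_0=(\lambda,\emptyset)$. For each label $\rho=(\gamma,\eta)<\rho_0$, choose $i\le l$ with $y_i(\rho)\ne y_i(\rho_0)$, as follows. If $\gamma\ne\lambda$, take $i$ with $\gamma_i\ne\lambda_i$. Otherwise take $i=l$, where the two values of $u(l)$ are $l+\ell(\eta)$ and $l$. Then choose $\epsilon\in\{1,-1\}$ so that $t^{\pm n}y_i(\rho_0)^\epsilon$ is independent of $n$.

By (K1), $x^\lambda$ equals $E_{\lambda,0,\dots,0}$ plus a combination of $E_\nu$ with labels below $\rho_0$. Therefore
$$
E_{\lambda,0,\dots,0}=\prod_{\rho<\rho_0}\frac{(Y_i^{(n)})^\epsilon-y_i(\rho)^\epsilon}{y_i(\rho_0)^\epsilon-y_i(\rho)^\epsilon}\;x^\lambda,
$$
where $i$ and $\epsilon$ depend on $\rho$. The index set is finite and independent of $n$.

Multiply each numerator and denominator by $t^{\pm n}$. The numerators converge. Each denominator is a nonzero constant minus either a different constant or a term tending to $0$. So the product converges.

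### Step 4: proof of (b)

Convergence follows from Steps 2 and 3. The eigenvalue equations pass to the limit because $Y_i^{(n)}$ commutes with $e_k$ for $i\le k$. It remains to find the leading term.

Let $j>k$. Modulo monomials with smaller $\nu^+$, the polynomial $S_jx^\nu$ is a combination of $x^\nu$ and $x^{s_j\nu}$. It reduces to $x^{s_j\nu}$ if $\nu_j>\nu_{j+1}$, and to $t_jx^\nu$ if $\nu_j=\nu_{j+1}$. All monomials of $E_{\lambda\mu}$ other than $x^{\lambda\mu}$ have labels below $\rho$. So $(*)$ gives
$$
e_kE_{\lambda\mu}=v_nF_\rho,\qquad F_\rho=\Pi_n(b_\rho+\text{lower terms}),\qquad v_n^{-1}=\sum_wt_w.
$$
Here $w$ runs over the minimal coset representatives of $W_k$ modulo the stabiliser of $\lambda\mu$. By the product formula in (K3), $v_n\to\kappa^+$ in the $t$-adic topology. This settles the positive case.

For the negative case, let $w_*$ be the longest of these representatives. It sends $\lambda\mu$ to $\lambda(-\mu)$. Applying (K2) along a reduced word for $w_*$ gives
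$$e_kE_{\lambda(-\mu)}=\Big(v_n\prod d_j\Big)F_\rho.$$
We compare degrees in $t$, as is also done in [W].

If $j<n$ and $\nu_j>\nu_{j+1}$, the definition of $y_i$ gives $\deg y_j<\deg y_{j+1}$, so $\deg d_j=1$. If $\nu_n>0$, then $\deg y_n\le0$, so $\deg d_n=0$. Thus $\deg\prod d_j=\deg t_{w_*}$. This is also $\deg v_n^{-1}$, since every representative is a subword of $w_*$.

So the leading coefficient $v_n\prod d_j$ has degree $0$ for every $n$. We already know that it converges $t^{-1}$-adically, so its limit $\kappa^-$ is nonzero. This proves (b), and shows that $F_\rho\to\mathcal E_\rho^\pm$ for either sign.

### Step 5: proof of (c)

By (b), the $\mathcal E^\pm_\rho$ of level $k$ form a basis of $\mathcal P(k)$. Let $N_k$ be the span of the strict ones. It suffices to prove $\mathcal P(k)=\mathcal P(k-1)\oplus N_k$ for $k\ge1$.

By (K2), each $F_\rho$ is a combination of the $E_\nu$ in its fibre, with coefficient $1$ at the greatest $\nu$. Also by (K2), for $\rho$ of level $k$ and $\nu$ in its fibre, $e_kE_\nu$ is a multiple of $F_\rho$.

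Let $(\lambda,\mu)$ have level $k-1$, and write $F_{(\lambda,\mu)}=\sum\xi_\nu E_\nu$. Its fibre splits into level $k$ fibres, of which only the fibre of $(\lambda0,\mu)$ has a non-strict label. Applying $e_k$ gives
$$
F_{(\lambda,\mu)}=\omega F_{(\lambda0,\mu)}+(\text{a combination of strict }F_\rho\text{ of level }k),\qquad \omega=\xi_{\lambda0(-\mu)}. \tag{9}
$$

Suppose $k\le j<n$ and $\nu_j>\nu_{j+1}$. The $T_j$-invariants in the span of $E_\nu$ and $E_{s_j\nu}$ are the multiples of $(T_j+t)E_\nu$. Since $F_{(\lambda,\mu)}$ is $T_j$-invariant, (K2) gives
$$\xi_\nu=\frac{ty_j-y_{j+1}}{y_j-y_{j+1}}\,\xi_{s_j\nu}.$$
Use this to move the zero in $\lambda0(-\mu)$ to the right of $-\mu$, where the coefficient is $1$. At the $r$th step, $y_j/y_{j+1}$ is $q^{\mu_r}$ times a power of $t$ independent of $n$. Hence $\omega$ is nonzero and independent of $n$.

The other coefficients in (9) converge, because the $F_\rho$ converge and are unitriangular. In the limit,
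$$\mathcal E^\pm_{(\lambda,\mu)}\equiv\omega\,\mathcal E^\pm_{(\lambda0,\mu)}\pmod{N_k}.$$
So a basis of $\mathcal P(k-1)$ maps to a basis of $\mathcal P(k)/N_k$, as required. ∎
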